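\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\nrm}[1]{\Vert#1\Vert}
\newcommand{\R}{\mathbb R}
\newcommand{\BB}{\mathbb B}
\newcommand{\sD}{\mathsf D}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cG}{\mathcal G}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bS}{\mathbf S}
\newcommand{\bN}{\mathbf N}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\la}{\lambda}
\newcommand{\les}{\lesssim}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\step}[1]{\smallskip\noindent\textbf{#1.}}

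\begin{document}
\title[A short proof of critical well-posedness for Maxwell--Dirac]
{A short proof of global well-posedness of high dimensional Maxwell--Dirac for small critical data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a self-contained proof of a theorem of Gavrus and Oh: the massless Maxwell--Dirac system in Coulomb gauge on $\R^{1+d}$, $d\ge4$, is globally well-posed, with modified scattering, for data that are small in the critical Sobolev norm. There are two main ingredients. A) An endpoint estimate for the mass of a wave in balls replaces the null frame spaces and the trilinear null structure. B) A product of unitary operators, ordered by modulation, replaces the microlocal parametrix of Krieger, Sterbenz and Tataru.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix $d\ge4$ and give $\R^{1+d}$ the metric $\mathrm{diag}(-1,1,\dots,1)$. Let $\alpha^0=1$, and let $\alpha=(\alpha^1,\dots,\alpha^d)$ be hermitian matrices with $\alpha^j\alpha^k+\alpha^k\alpha^j=2\delta^{jk}$. In terms of gamma matrices, $\alpha^\mu=\gamma^0\gamma^\mu$. The massless \emph{Maxwell--Dirac equations} for a real one-form $A_\mu$ and a spinor field $\psi$ are
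\begin{equation}\tag{MD}\label{MD}
\partial^\nu(\partial_\mu A_\nu-\partial_\nu A_\mu)=-\psi^\dagger\alpha_\mu\psi,\qquad
\alpha^\mu(\partial_\mu+iA_\mu)\psi=0 .
\end{equation}
We write $A=(A_1,\dots,A_d)$ and work in the Coulomb gauge $\operatorname{div}A=0$. The scale invariant space for $(\psi,A,\partial_tA)$ is
\[
\mathcal H=\dot H^{\sigma}\times\dot H^{\sigma+\frac12}\times\dot H^{\sigma-\frac12},\qquad \sigma=\tfrac{d-3}2,
\]
where the last two components are real and divergence free. We take $A_0(t)\in\dot H^{\sigma+1/2}$. As in \cite{GO}, smoothness is measured in Sobolev spaces: data are \emph{smooth} if all their derivatives lie in $\mathcal H$, and a solution is \emph{smooth} if all spatial derivatives of $(\psi,A,\partial_tA)$ lie in $C_t\mathcal H$.

\begin{theorem}[Gavrus--Oh \cite{GO}]\label{main}
For each $d\ge4$ there is $\epsilon_*>0$ with the following properties. Let $\mathcal H_*$ be the open ball of radius $\epsilon_*$ about $0$ in $\mathcal H$.
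\begin{enumerate}
\item Smooth data in $\mathcal H_*$ give rise to a unique global smooth solution of \eqref{MD} in the Coulomb gauge.
\item For every $T>0$, the solution map has a continuous extension $\mathcal H_*\to C([-T,T];\mathcal H)$.
\item For each of these solutions and each sign $\pm$, there are solutions of
\[
\Box A^{\pm\infty}=0,\qquad \big(\partial_t+\alpha^j(\partial_j+iB_j)\big)\psi^{\pm\infty}=0
\]
such that
\[
\nrm{(\psi-\psi^{\pm\infty},\,A-A^{\pm\infty},\,\partial_tA-\partial_tA^{\pm\infty})(t)}_{\mathcal H}\to0\quad\text{as }t\to\pm\infty .
\]
One may choose $B=A^{\pm\infty}$ or $B=A^{free}$, the free wave with the same data as $A$.
\end{enumerate}
\end{theorem}

The theorem is not new; our contribution is the proof. It quotes no estimate from \cite{GO} or from the work on Maxwell--Klein--Gordon. Beyond elementary harmonic analysis, it uses only the Sobolev product rules \eqref{sob} and the stationary phase bound \eqref{kernel}.

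\subsection{Previous work}
The null structure of the Maxwell--Klein--Gordon equations in Coulomb gauge was found by Klainerman and Machedon \cite{KM}. Machedon and Sterbenz \cite{MS} discovered a second, trilinear cancellation between $A_0$ and $A$. Global regularity for small critical data is due to Rodnianski and Tao \cite{RT} for $d\ge6$ and to Krieger, Sterbenz and Tataru \cite{KST} for $d=4$. Gavrus \cite{G} treated the massive case.

For Maxwell--Dirac, the null structure was identified by D'Ancona, Foschi and Selberg \cite{DFS}. Scattering results for the massive system with localized data include \cite{HIS,L}. The only proof of Theorem~\ref{main} known to us is the original one \cite{GO}. It reduces the hardest interactions to two results of \cite{KST}. One is a trilinear estimate, which uses the cancellation of \cite{MS} and the null frame spaces of Tataru \cite{Tat}. The other is a pseudodifferential parametrix with bounds in these spaces. For wave maps with Besov data, Candy and Herr \cite{CH} avoided null frames by a different route, through bilinear restriction estimates.

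We keep several ideas from \cite{RT,KST,GO}. The potential is split into a free wave and a dyadically $\ell^1$ remainder. The low frequencies of the free wave are placed in the linear operator. Bilinear forms are decomposed by modulation and angle, as in \cite{Tao}, and the solution space includes an angularly localized $L^1L^\infty$ norm.

\subsection{Main ideas}
\subsubsection*{Mass in balls}
Let $\nrm f_{M_R}=\sup_y\nrm f_{L^2(\BB(y,R))}$, where $\BB(y,R)$ is the ball with center $y$ and radius $R$. Our only estimate of Strichartz type is
\begin{equation}\label{intro}
\sum_{R\ge1\text{ dyadic}}R^{-2}\int\nrm{u(t)}_{M_R}^2\,dt\les\nrm{u(0)}_{L^2}^2
\end{equation}
for waves $u$ of unit frequency. For a single $R$, this is a physical space form of the improved Strichartz estimate of Klainerman and Tataru \cite{KlT}; see \cite{KRT,KKS} for related bounds. The sum over $R$ is an endpoint statement, similar to the smoothing estimate with weight $|x|^{-1}$ of Kato and Yajima \cite{KY}. We prove it by an argument in the spirit of Keel and Tao \cite{KeT}.

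In $d=4$, the single-scale estimate leaves a logarithmic divergence in the low frequency potential generated by a high frequency spinor. The sum in \eqref{intro} removes this divergence. Hence $A_0$ and $A$ can be estimated separately, and no trilinear cancellation is needed.

\subsubsection*{Renormalization by modulation}
After conjugation by the free flow, the paradifferential equation is an ordinary differential equation $i\dot v=H(t)v$ with $H(t)$ self-adjoint. Write $H=\sum_m\dot\Psi_m$, where $\Psi_m$ has time frequency about $m$. We conjugate $H$ away by the ordered product of the unitary operators $e^{-i\Psi_m}$. This follows the pattern of Tao's gauge transformation for wave maps \cite{Tao}; see \cite{DR} for a related use of antisymmetry on the line. Because we order the factors by time frequency, the error is integrable in operator norm by the Cauchy--Schwarz inequality. To prove \eqref{intro} for the conjugated flow, we leave out very small angles, as is done in \cite{RT,KST}. The factors are then almost local in space, and free dispersion suffices.

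\section{Preliminaries}
\subsection{Notation and conventions}
Implicit constants depend only on $d$ and on fixed choices of cutoffs. We write $L^qX=L^q(\R;X)$ and $D=-i\nabla$. Operators are measured in operator norm, which is taken before any norm in time. The parameters $\la,\mu,\nu,m$ range over $2^{\mathbb Z}$, and sums in $R$ range over $2^{\mathbb Z/2}$. We recall from \cite[Chapter~2]{BCD} that
\begin{equation}\label{sob}
\begin{aligned}
\nrm{fg}_{\dot H^{r_1+r_2-d/2}}&\les_{r_1,r_2}\nrm f_{\dot H^{r_1}}\nrm g_{\dot H^{r_2}}&&(0<r_1,r_2<\tfrac d2),\\
\nrm{fg}_{\dot H^r}&\les_r\nrm f_{L^\infty}\nrm g_{\dot H^r}+\nrm f_{\dot H^r}\nrm g_{L^\infty}&&(r>0).
\end{aligned}
\end{equation}

\subsection{Frequency projections}
A function has \emph{frequency $\la$} if its spatial Fourier transform is supported in $\{\la/8\le|\xi|\le8\la\}$. We use three multipliers whose symbols are smooth real functions of $|\xi|/\la$:
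\begin{itemize}
\item $P_\la$ is supported in $[\frac12,2]$, and $\sum_\la P_\la^2=1$;
\item $\tilde P_\la$ is supported in $[\frac18,8]$ and equals $1$ on $[\frac14,4]$;
\item $\chi_\la$ is supported in $[\frac1{16},16]$ and equals $1$ on $[\frac18,8]$.
\end{itemize}

A \emph{wave} is a vector-valued function $u(t,x)$ together with a sign $s=\pm$. It is \emph{free} if $u(t)=e^{-ist|D|}u(0)$. The \emph{direction} of a frequency $\xi$ is $s\xi/|\xi|$. We give $\bar u$ the sign $-s$, so conjugation preserves directions and all the norms below.

Fix a real even Schwartz function $\rho$ on $\R$ with $\hat\rho=1$ on $[-1,1]$ and $\operatorname{supp}\hat\rho\subset[-2,2]$. Put $\rho_{\le m}(h)=m\rho(mh)$ and
\[
Q_{\le m}u(t)=\int\rho_{\le m}(h)\,e^{-ish|D|}u(t-h)\,dh,\qquad Q_{<m}=Q_{\le m/2}.
\]
The operator $Q_{\le m}$ localizes to $|\tau+s|\xi||\le2m$ and is uniformly bounded on each $L^qL^2$. It is convenient to collect all modulations above a given threshold $\la$ in one piece. For $m\le\la$ we therefore set
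\[
Q^\la_{\le m}=\begin{cases}Q_{\le m},&m<\la,\\1,&m=\la,\end{cases}\qquad Q^\la_m=Q^\la_{\le m}-Q_{<m}.
\]

For $0<\theta\le1$ and $\omega\in\mathbb S^{d-1}$, a \emph{$(\la,\theta,\omega)$-cutoff} is the product of $P_\la$, $\tilde P_\la$ or $\chi_\la$ with a multiplier $\gamma(s\xi/|\xi|)$. Here $\gamma$ is a matrix function on the sphere, supported within distance $O(\theta)$ of $\omega$, with $|\nabla^n\gamma|\les_n\theta^{-n}$. Integration by parts bounds the kernel $k$ of such a cutoff by
\begin{equation}\label{capker}
|k(x)|\les_n\la^d\theta^{d-1}(1+\la|x\cdot\omega|+\la\theta|x|)^{-n}.
\end{equation}
Thus $\nrm k_{L^1}\les1$, and cutoffs are uniformly bounded on $L^p$ and $M_R$. Let $\Omega_\theta$ be a maximal $\theta$-separated subset of the sphere. We fix a smooth real partition of unity $1=\sum_{\omega\in\Omega_\theta}P^\omega_\theta$ in the direction variable, such that $\chi_\la P_\theta^\omega$ is a $(\la,\theta,\omega)$-cutoff.

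\subsection{Local Bernstein inequalities}
For $m\le\la$ put
\[
\theta(\la,m)=(m/\la)^{1/2},\qquad R(\la,m)=(\la m)^{-1/2},\qquad \fb(\la,m)=\la^{d/2}\theta(\la,m)^{3/2}.
\]
For $f$ of frequency $\la$ define, with $\theta=\theta(\la,m)$,
\[
\nrm f_{Z_{\la,m}}=\fb(\la,m)^{-1}\max_{\omega\in\Omega_\theta}\nrm{P^\omega_\theta f}_{L^\infty}.
\]

\begin{lemma}\label{bern}
Let $\theta,R,\fb$ correspond to $(\la,m)$, and let $\Gamma$ be a $(\la,\theta,\omega)$-cutoff. For all $f,g$,
\begin{equation}\label{bern1}
\nrm{\Gamma(fg)}_{L^\infty}\les\fb^2\nrm f_{M_R}\nrm g_{M_R},\qquad
\nrm{\Gamma(fg)}_{L^2}\les\fb\nrm f_{M_R}\nrm g_{L^2}.
\end{equation}
If $f$ has frequency $\la$, then $\nrm f_{Z_{\la,m/2}}\simeq\nrm f_{Z_{\la,m}}$ and
\begin{gather}
\fb^{-1}\nrm{\Gamma f}_{L^\infty}\les\nrm f_{Z_{\la,m}}\les\nrm f_{M_R}\le\nrm f_{L^2},\label{bern2}\\
\nrm{e^{-ish|D|}f}_{Z_{\la,m}}\les(1+m|h|)^{d+1}\nrm f_{Z_{\la,m}}.\label{bern3}
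\end{gather}
\end{lemma}
\begin{proof}
Since $R=1/(\la\theta)$ and $\theta^{d-1}\le\theta^3$, \eqref{capker} gives $|k|*|f|^2\les\fb^2\nrm f_{M_R}^2$ everywhere. The inequalities
\[
|k*(fg)|^2\le(|k|*|f|^2)(|k|*|g|^2),\qquad |k*f|^2\le\nrm k_{L^1}\,|k|*|f|^2
\]
now give \eqref{bern1} and $\nrm f_{Z_{\la,m}}\les\nrm f_{M_R}$. A cap of radius $O(\theta)$ meets the supports of $O(1)$ of the $P^{\omega'}_\theta$. This gives the first inequality in \eqref{bern2} and the equivalence of norms.

For \eqref{bern3}, a translation replaces the phase $hs|\xi|$ by $h(s|\xi|-\omega\cdot\xi)$. Rescale $\xi$ by $\la$ along $\omega$ and by $\la\theta$ orthogonally to $\omega$. On the support of a $(\la,\theta,\omega)$-cutoff, all derivatives of the new phase are then $O(m|h|)$. So the product of this cutoff with $e^{-ish|D|}$ has a kernel of mass $O((1+m|h|)^{d+1})$.
\end{proof}

\section{Function spaces}
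For a wave $u\in C(\R;L^2)$ of frequency $\la$, put $e_R(u)=\la^{-1/2}R^{-1}\nrm u_{L^2M_R}$ and
\begin{align*}
\nrm u_{X_\la}&=\nrm u_{L^\infty L^2}+\sup_mm^{1/2}\nrm{(1-Q_{\le m})u}_{L^2L^2}+\Big(\sum_{R\ge1/\la}e_R(u)^2\Big)^{1/2},\\
\nrm u_{S_\la}&=\nrm u_{X_\la}+\sup_{m\le\la}\theta(\la,m)^{1/4}\,m\,\nrm{Q^\la_mu}_{L^1Z_{\la,m}}.
\end{align*}
Source terms are measured in
\[
\nrm F_{N_\la}=\inf\Big\{\nrm{F^0}_{L^1L^2}+\sum_{m\le\la}\big(m^{-1/2}\nrm{F^m}_{L^2L^2}+\nrm{F^m}_{L^1Z_{\la,m}}\big)\Big\}.
\]
The infimum is over all decompositions $F=F^0+\sum_{m\le\la}Q^\la_mF^m$ into functions of frequency $\la$. For $A_0$ we use
\[
\nrm\phi_{Y_\la}=\nrm\phi_{L^1L^\infty}+\la^{\sigma+1}\nrm\phi_{L^2L^2}.
\]

These are Banach spaces, and $N_\la\subset L^1L^2+L^2L^2$. They are translation invariant, so smooth functions of $D/\la$ act boundedly on them. Truncating each $F^m$ in time shows that $L^1L^2$ is dense in $N_\la$. Hence functions with compact support in time are dense as well.

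By \eqref{bern3}, $Q_m^\la$ is bounded on $L^1Z_{\la,m}$. Since $Q_m^\la Q_{m'}^\la=0$ unless $m\simeq m'$, Lemma~\ref{bern} gives
\begin{equation}\label{NZ}
\nrm{Q^\la_mF}_{L^1Z_{\la,m}}\les\nrm F_{N_\la}.
\end{equation}

Let $\nrm u_{X_\la}\le1$, $m\le\mu$, $R=R(\mu,m)$ and $Q\in\{1,Q_{\le m},Q_{<m}\}$. From $\nrm{Qu}_{L^2M_R}\le\nrm u_{L^2M_R}+\nrm{(1-Q)u}_{L^2L^2}$ we obtain
\begin{align}
\nrm{Qu}_{L^2M_R}&\les m^{-1/2}\big(1+(\la/\mu)^{1/2}e_R(u)\big)&&\text{if }\mu\le\la,\label{M1}\\
\nrm{Qu}_{L^2M_R}&\les m^{-1/2}&&\text{if }\mu\simeq\la.\label{M2}
\end{align}
If $R<1/\la$ in \eqref{M2}, then $m\simeq\la$ and we use that the $M_R$ norm increases with $R$. Taking $m=\mu=\la$ and using \eqref{bern2}, we also get
\begin{equation}\label{str}
\nrm u_{L^2L^\infty}\les\la^{\sigma+1}\nrm u_{X_\la}.
\end{equation}

\section{Decomposition of the nonlinearity}
\subsection{First order form of the equations}
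Let $\sD=\alpha\cdot D$, let $\cP$ be the Leray projection, and put $a=A+i|D|^{-1}\partial_tA$. Then $A=\Re a$ and $\partial_tA=|D|\Im a$. The Dirac equation implies $\partial_t|\psi|^2+\operatorname{div}(\psi^\dagger\alpha\psi)=0$. Given this, the Maxwell equations in Coulomb gauge are equivalent to $\Delta A_0=-|\psi|^2$ and $\Box A=\cP(\psi^\dagger\alpha\psi)$, where $\Box=-\partial_t^2+\Delta$. So we must solve
\begin{equation}\label{sys}
\begin{aligned}
(i\partial_t-\sD)\psi&=\big(-\Delta^{-1}|\psi|^2+\alpha\cdot\Re a\big)\psi,\\
(i\partial_t-|D|)a&=|D|^{-1}\cP(\psi^\dagger\alpha\psi),
\end{aligned}
\end{equation}
with $\psi(0)\in\dot H^\sigma$, $a(0)\in\dot H^{\sigma+1/2}$ and $\operatorname{div}a(0)=0$.

Let $\Pi(\omega)=\frac12(1+\alpha\cdot\omega)$, and let $\Pi_s$ have symbol $\Pi(s\xi/|\xi|)$. The $\Pi_\pm$ are complementary orthogonal projections, and $\sD\Pi_s=s|D|\Pi_s$. We regard $a$ as a wave of sign $+$, and a spinor $\psi$ as the pair of waves $\Pi_s\psi$ of sign $s$. The norms of a spinor are the sums of those of its two components.

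\subsection{Null structure}
\begin{definition}
A \emph{null form} with signs $s_0,s_1,s_2$ is an operator
\[
\cN(f,g)=\pi_0\big(s_0\tfrac D{|D|}\big)\,q\Big(\pi_1\big(s_1\tfrac D{|D|}\big)f,\ \pi_2\big(s_2\tfrac D{|D|}\big)g\Big),
\]
where $q$ is a constant bilinear map, the $\pi_i$ are smooth matrix functions on the sphere, and
\begin{equation}\label{null}
\pi_0(\omega)\,q\big(\pi_1(\omega)z,\pi_2(\omega)z'\big)=0\quad\text{for all }\omega,z,z'.
\end{equation}
The inputs have signs $s_1,s_2$ and the output has sign $s_0$.
\end{definition}

If $e\cdot\omega=0$, then $\alpha\cdot e$ anticommutes with $\alpha\cdot\omega$, and so $\Pi(\omega)(\alpha\cdot e)\Pi(\omega)=0$. The symbol of $\cP$ at direction $\omega$ is the projection onto $\omega^\perp$. It follows that, for all choices of signs,
\[
\Pi_{s_0}\big((\alpha\cdot\cP a)\Pi_{s_2}\psi\big)\qquad\text{and}\qquad\cP\big((\Pi_{-s_1}\varphi)^\dagger\alpha\,\Pi_{s_2}\psi\big)
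\]
are null forms in $(a,\psi)$ and in $(\bar\varphi,\psi)$ respectively. In the second case $\pi_1=\overline\Pi$.

\subsection{The paradifferential operator}
Let $b=e^{-it|D|}b(0)$ be divergence free. Put $B=\Re b$, $b_\mu=P_\mu^2b$ and $B_\mu=\Re b_\mu$. The operator
\[
V^B_\la(t)=\sum_{\mu\le\la/64}\tilde P_\la\,\big(\alpha\cdot B_\mu(t)\big)\,\tilde P_\la
\]
is self-adjoint and norm continuous in $t$, and its range consists of spinors of frequency $\la$. Bernstein's inequality gives
\begin{equation}\label{Vbd}
\nrm{V_\la^B(t)}\les\la\nrm{b(0)}_{\dot H^{\sigma+1/2}}.
\end{equation}
For a sequence $\bu=(u_\la)$ of spinors of frequency $\la$, put
\[
\psi_\bu=\sum_\la P_\la u_\la,\qquad\cR_B\bu=(\alpha\cdot B)\psi_\bu-\sum_\la P_\la V^B_\la u_\la .
\]
Since $P_\la V^B_\la=\sum_{\mu\le\la/64}P_\la(\alpha\cdot B_\mu)$, we have
\begin{equation}\label{rem}
\cR_B\bu=\sum_{\mu>\la/64}(\alpha\cdot B_\mu)P_\la u_\la+\sum_{\mu\le\la/64}[\alpha\cdot B_\mu,P_\la]u_\la .
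\end{equation}
Suppose that
\begin{equation}\label{seq}
(i\partial_t-\sD-V^B_\la)u_\la=P_\la(\cR_B\bu+F)\quad\text{for all }\la .
\end{equation}
Applying $P_\la$ and summing, we find that
\begin{equation}\label{summed}
(i\partial_t-\sD-\alpha\cdot B)\psi_\bu=F .
\end{equation}

\section{Statement of the main estimates}
One null form estimate serves for both equations in \eqref{sys}.

\begin{proposition}\label{bil}
Let $\cN$ be a null form, and let $u,v$ have frequencies $\la_1\le\la_2$. Then
\begin{align}
\sum_\nu\nrm{P_\nu\cN(u,v)}_{N_\nu}&\les\la_1^{\sigma+1/2}\nrm u_{S_{\la_1}}\nrm v_{X_{\la_2}}.\label{bil1}
\end{align}
The same holds with $\tilde P_\nu$ in place of $P_\nu$.
\end{proposition}

Exchanging the inputs of a null form gives a null form, so the case $\la_1>\la_2$ is covered too. The estimate for $A_0$ needs no cancellation.

\begin{proposition}\label{ell}
For scalar waves $u,v$ of any signs and of frequencies $\la_1\le\la_2$,
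\[
\sum_\nu\nu^{-2}\nrm{P_\nu(uv)}_{Y_\nu}\les\la_1^{\sigma+1}\la_2^{\sigma-1}\nrm u_{X_{\la_1}}\nrm v_{X_{\la_2}}.
\]
\end{proposition}

The last estimate is linear. The equation in it is an ordinary differential equation in the space of $L^2$ functions of frequency $\la$, so existence and uniqueness are clear.

\begin{theorem}\label{lin}
Suppose that $\nrm{b(0)}_{\dot H^{\sigma+1/2}}\le1$. If $u$ has frequency $\la$ and $(i\partial_t-\sD-V_\la^B)u=F$, then for every $t_0\in\R$,
\[
\nrm u_{S_\la}\les\nrm{u(t_0)}_{L^2}+\nrm F_{N_\la}.
\]
The same holds for waves of sign $s$ with $(i\partial_t-s|D|)u=F$.
\end{theorem}

The two propositions are proved in Section~\ref{sec:bil} and the theorem in Section~\ref{sec:lin}.

\section{Proof of the main theorem}
\subsection{Summation of the dyadic estimates}
To treat higher regularity at the same time, we use the weight $w_\la=(1+\la/\Lambda)^2$, where $0<\Lambda\le\infty$. No constant depends on $\Lambda$. Put
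\[
\nrm\bu_\bS=\big\Vert w_\la\la^\sigma\nrm{u_\la}_{S_\la}\big\Vert_{\ell^2},\qquad
\nrm{(F_\la)}_\bN=\big\Vert w_\la\la^\sigma\nrm{F_\la}_{N_\la}\big\Vert_{\ell^2}.
\]
For a single function we write $\nrm F_\bN=\nrm{(P_\la F)}_\bN$. Let $\dot H^r_w$ have the norm $\nrm{(1+|D|/\Lambda)^2f}_{\dot H^r}$. If $\bu\in\bS$, then $\psi_\bu$ is bounded and continuous with values in $\dot H^\sigma_w$. By \eqref{sob}, the dyadic expansions of all products below converge at each fixed time to the actual products.

Define $a[\bu,\bv]=\sum_\nu a_\nu$ by
\begin{equation}\label{anu}
(i\partial_t-|D|)a_\nu=P_\nu^2|D|^{-1}\cP(\psi_\bu^\dagger\alpha\psi_\bv),\qquad a_\nu(0)=0,
\end{equation}
and define the real-trilinear map
\[
\cT(\bu,\bv,\bv')=\big(-\Delta^{-1}(\psi_\bu^\dagger\psi_\bv)+\alpha\cdot\Re a[\bu,\bv]\big)\psi_{\bv'}.
\]

\begin{lemma}\label{sum}
Let $c=\sum c_\mu$, where the $c_\mu$ are divergence free waves of frequency $\mu$. Then
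\begin{align}
\nrm{(\alpha\cdot\Re c)\psi_\bu}_\bN&\les\nrm\bu_\bS\sum_\mu w_\mu\mu^{\sigma+1/2}\nrm{c_\mu}_{S_\mu}.\label{s1}
\end{align}
Moreover, with $a_\nu$ as in \eqref{anu},
\begin{align}
\nrm{\cR_B\bu}_\bN&\les\nrm{b(0)}_{\dot H_w^{\sigma+1/2}}\nrm\bu_\bS,\label{s2}\\
\sum_\nu w_\nu\nu^{\sigma+1/2}\nrm{a_\nu}_{S_\nu}&\les\nrm\bu_\bS\nrm\bv_\bS,\label{s3}\\
\nrm{\cT(\bu,\bv,\bv')}_\bN&\les\nrm\bu_\bS\nrm\bv_\bS\nrm{\bv'}_\bS.\label{s4}
\end{align}
\end{lemma}
\begin{proof}
Put $\beta_\mu=w_\mu\mu^{\sigma+1/2}\nrm{c_\mu}_{S_\mu}$ and $\kappa_\la=w_\la\la^\sigma\nrm{u_\la}_{S_\la}$. Apply Proposition~\ref{bil} to $(\alpha\cdot\Re c_\mu)P_\la u_\la$. If $\mu>\la/64$, the output frequencies are $\les\mu$, so the $\bN$ norm is $\les(\la/\mu)^{1/2}\beta_\mu\kappa_\la$. These terms sum to $O(\nrm\beta_{\ell^2}\nrm\kappa_{\ell^2})$. If $\mu\le\la/64$, the output frequencies are $\simeq\la$, and the $\bN$ norm is $\les\beta_\mu\kappa_\la$. These terms contribute $O(\nrm\beta_{\ell^1}\nrm\kappa_{\ell^2})$. This proves \eqref{s1}.

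For \eqref{s2} take $c_\mu=b_\mu$. Then $\nrm\beta_{\ell^2}\les\nrm{b(0)}_{\dot H_w^{\sigma+1/2}}$ by Theorem~\ref{lin}, and the first sum in \eqref{rem} has just been estimated. If $k_\la$ is the kernel of $P_\la$, then
\[
[\alpha\cdot B_\mu,P_\la]u_\la=\int k_\la(y)\,\alpha\cdot\big(B_\mu-B_\mu(\cdot-y)\big)\,u_\la(\cdot-y)\,dy .
\]
The free wave $b_\mu-b_\mu(\cdot-y)$ is divergence free and has $L^2$ norm $\les\mu|y|\nrm{b_\mu(0)}_{L^2}$. So the commutator has $\bN$ norm $\les(\mu/\la)\beta_\mu\kappa_\la$. Its frequencies are $\simeq\la$, and \eqref{s2} follows.

By Theorem~\ref{lin} and Proposition~\ref{bil}, the inputs $u_{\la_1},v_{\la_2}$ with $\la_1\le\la_2$ contribute
\[
\les w_{\la_2}(\la_1/\la_2)^{1/2}(\la_1\la_2)^\sigma\nrm{u_{\la_1}}_{S_{\la_1}}\nrm{v_{\la_2}}_{S_{\la_2}}
\]
to the left side of \eqref{s3}. The case $\la_1>\la_2$ is symmetric, and Schur's test gives \eqref{s3}.

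Let $\phi_\mu=P_\mu^2\Delta^{-1}(\psi_\bu^\dagger\psi_\bv)$. In the same way, Proposition~\ref{ell} gives $\sum w_\mu\nrm{\phi_\mu}_{Y_\mu}\les\nrm\bu_\bS\nrm\bv_\bS$. By H\"older's inequality and \eqref{str},
\[
\nrm{\phi_\mu P_\la v'_\la}_{L^1L^2}\les\min\{1,(\la/\mu)^{\sigma+1}\}\nrm{\phi_\mu}_{Y_\mu}\nrm{v'_\la}_{X_\la}.
\]
Since $\sum_{\nu\les\mu}\nu^\sigma\les\mu^\sigma$, this sums exactly as in the first paragraph. Together with \eqref{s1} and \eqref{s3}, it proves \eqref{s4}.
\end{proof}

\subsection{Main iteration procedure}
\step{Step 1: Existence}
Let $b=e^{-it|D|}a(0)$, so that $B=A^{free}$. Denote by $\mathcal U^B_\la(f,F)$ the solution of $(i\partial_t-\sD-V^B_\la)u=F$, $u(0)=f$, and put
\[
\Phi(\bu)_\la=\mathcal U^B_\la\big(P_\la\psi(0),\ P_\la(\cR_B\bu+\cT(\bu,\bu,\bu))\big).
\]
Suppose that
\begin{equation}\label{small}
\nrm{\psi(0)}_{\dot H^\sigma_w}+\nrm{a(0)}_{\dot H^{\sigma+1/2}_w}\le\epsilon .
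\end{equation}
Theorem~\ref{lin} and Lemma~\ref{sum} give $\nrm{\Phi(\bu)}_\bS\le C(\epsilon+\epsilon\nrm\bu_\bS+\nrm\bu_\bS^3)$ and the corresponding bound for differences. Fix $\epsilon$ small, independently of $\Lambda$. Then $\Phi$ is a contraction on the ball of radius $2C\epsilon$ in $\bS$. Its fixed point $\bu$ satisfies \eqref{seq} with $F=\cT(\bu,\bu,\bu)$. By \eqref{summed} and \eqref{s3},
\[
\psi=\psi_\bu,\qquad a=b+a[\bu,\bu]
\]
solve \eqref{sys}, and are bounded and continuous in $\dot H^\sigma_w\times\dot H_w^{\sigma+1/2}$. Choose $\epsilon_*$ so that data in $\mathcal H_*$ satisfy \eqref{small} with $\Lambda=\infty$ and with $\epsilon/2$ in place of $\epsilon$. This defines a global solution for all data in $\mathcal H_*$.

\step{Step 2: Regularity and uniqueness}
For $n\ge2$ let
\[
\mathcal X^n=(\dot H^\sigma\cap\dot H^{\sigma+n})\times(\dot H^{\sigma+1/2}\cap\dot H^{\sigma+1/2+n}).
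\]
Both factors embed in $L^\infty$. Let $(\psi,a)\in\mathcal X^n$. By \eqref{sob}, quadratic expressions in $\psi$ lie in $\dot H^{\sigma-3/2}\cap\dot H^{\sigma+n}$. Hence $\Delta^{-1}|\psi|^2$ and $|D|^{-1}\cP(\psi^\dagger\alpha\psi)$ lie in the second factor of $\mathcal X^n$. Again by \eqref{sob}, multiplication by an element of the second factor is bounded on the first; for the $\dot H^\sigma$ norm take $r_1=\sigma+\frac12$ and $r_2=\sigma+1$.

Thus the right side of \eqref{sys} is Lipschitz on bounded subsets of $\mathcal X^n$, and its norm is at most $C_n(\nrm{(\psi,a)}_{\mathcal X^2})\nrm{(\psi,a)}_{\mathcal X^n}$. By Picard iteration and Gronwall's inequality, solutions in $C_t\mathcal X^2$ are unique, and they lie in $C_t\mathcal X^n$ if their data lie in $\mathcal X^n$.

Smooth data in $\mathcal H_*$ satisfy \eqref{small} for some finite $\Lambda$, by dominated convergence. The fixed point for this $\Lambda$ lies in the ball used for $\Lambda=\infty$, so the two fixed points agree. The solution is therefore in $C(\R;\mathcal X^2)$, and hence smooth. Time derivatives of all orders then exist by the equations. This proves part (1). From now on $\Lambda=\infty$.

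\subsection{Proof of continuous dependence on data}
Let $I=[-T,T]$ and $\nrm\bu_{\bS[I]}=\inf\{\nrm\bv_\bS:\bv=\bu\text{ on }I\}$. Fix data in $\mathcal H_*$. Primes will refer to other data in $\mathcal H_*$, at distance $\eta$ from these.

By multilinearity, $\Phi'(\bu')-\Phi'(\bu)=L(\bu'-\bu)$ for a real-linear operator $L$ on $\bS$ of norm at most $\frac12$. The restriction of $L\bv$ to $I$ depends only on that of $\bv$. Therefore
\[
\nrm{\bu'-\bu}_{\bS[I]}\le2\nrm{\Phi'(\bu)-\Phi(\bu)}_{\bS[I]}.
\]
In $\Phi'(\bu)$, replacing $\psi'(0)$ and $\cR_{B'}$ by $\psi(0)$ and $\cR_B$ makes an error $O(\eta)$, by \eqref{s2}. What remains is the sequence
\[
r_\la=(\mathcal U^{B'}_\la-\mathcal U^B_\la)(f_\la,F_\la),\qquad f_\la=P_\la\psi(0),\quad F_\la=P_\la(\cR_B\bu+\cT(\bu,\bu,\bu)).
\]
We have $r_\la(0)=0$ and $(i\partial_t-\sD-V^{B'}_\la)r_\la=V_\la^{B'-B}u_\la$. Multiplying this source by $1_I$ does not change $r_\la$ on $I$, and the result is bounded in $L^1L^2$ by \eqref{Vbd}. We may also estimate the two terms of $r_\la$ separately. By Theorem~\ref{lin}, $r_\la$ thus agrees on $I$ with a function of $S_\la$ norm
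\[
\les\min\{1,T\la\eta\}\,(\nrm{f_\la}_{L^2}+\nrm{F_\la}_{N_\la}).
\]
Dominated convergence gives $\nrm{\bu'-\bu}_{\bS[I]}\to0$ as $\eta\to0$. Hence $\psi'\to\psi$ in $C(I;\dot H^\sigma)$, and $a'\to a$ in $C(I;\dot H^{\sigma+1/2})$ by \eqref{s3}. This proves part (2).

\subsection{Proof of modified scattering}
We treat $t\to+\infty$; the other direction is identical. For $F\in N_\nu$, the integral $\int_0^te^{it'|D|}F(t')\,dt'$ is $O(\nrm F_{N_\nu})$ in $L^2$ uniformly in $t$, by Theorem~\ref{lin}. It converges as $t\to\infty$ if $F$ has compact support in time, and so by density it always converges. Thus each piece $a_\nu$ of $a[\bu,\bu]$ is asymptotic in $L^2$ to a divergence free free wave $c_\nu$. By \eqref{s3},
\begin{equation}\label{l1}
\sum_\nu\nu^{\sigma+1/2}\nrm{c_\nu}_{S_\nu}\les\epsilon^2,
\end{equation}
and $a-b-c\to0$ in $\dot H^{\sigma+1/2}$, where $c=\sum c_\nu$. Put $A^{\infty}=\Re(b+c)$.

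Let $\tilde B$ be either $0$ or $\Re c$, and define
\[
(\mathcal L\bv)_\la=P_\la\big(\cR_B\bv+(\alpha\cdot\tilde B)\psi_\bv\big).
\]
This operator acts at each fixed time. By \eqref{s1}, \eqref{s2} and \eqref{l1}, it maps $\bS$ to $\bN$ with norm $O(\epsilon)$. Our sequence $\bu$ solves the linear system
\begin{equation}\label{linsys}
(i\partial_t-\sD-V_\la^B)u_\la=(\mathcal L\bu)_\la+G_\la
\end{equation}
with $G_\la=P_\la(\cT(\bu,\bu,\bu)-(\alpha\cdot\tilde B)\psi)$, and $G\in\bN$.

By density we can write $G=\sum_kG^k$, where $\sum\nrm{G^k}_\bN<\infty$ and $G^k=0$ for $t\ge t_k$. Solve \eqref{linsys} with source $G^k$ and zero data at $t_k$, using Theorem~\ref{lin} and a Neumann series. The solution $\bv^k$ satisfies $\nrm{\bv^k}_\bS\les\nrm{G^k}_\bN$. It vanishes for $t\ge t_k$, because every term of the series does.

Then $\bu^\infty=\bu-\sum\bv^k$ solves \eqref{linsys} with $G=0$. By \eqref{summed}, $\psi^\infty=\psi_{\bu^\infty}$ solves the Dirac equation with potential $B+\tilde B$, which is $A^{free}$ or $A^\infty$. Finally,
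\[
\nrm{(\psi-\psi^\infty)(t)}_{\dot H^\sigma}\les\sum_{k:\,t_k>t}\nrm{G^k}_\bN\to0 .
\]
This proves part (3).

\section{Interlude: The mass of a wave in balls}
We prove \eqref{intro} under a hypothesis that allows a small loss. From now on $\delta=1/40$.

\begin{lemma}\label{mass}
Let $U(t)$ be a norm continuous family of operators on $L^2$ with $\nrm{U(t)}\les1$. Suppose that for all balls $\BB,\BB'$ of radii $R,R'\ge1$ and all $t,t'$ with $T=|t-t'|\ge1$,
\begin{equation}\label{disp}
\nrm{1_\BB U(t)U(t')^*1_{\BB'}}\les\Big(\frac{(R+T^\delta)(R'+T^\delta)}T\Big)^{3/2}.
\end{equation}
Then $\sum_{R\ge1}R^{-2}\nrm{U(t)f}^2_{L^2M_R}\les\nrm f_{L^2}^2$.
\end{lemma}
\begin{proof}
We may restrict to a bounded time interval and to finitely many $R$. Choose arbitrary measurable centers $y_R(t)$, and define $K_R:L^2\to L^2L^2$ by
\[
K_Rf(t)=R^{-1}1_{\BB(y_R(t),R)}U(t)f .
\]
We must show that $\sum\nrm{K_Rf}^2\les\nrm f^2$, uniformly in these choices. By Schur's test for the operator matrix $(K_RK_{R'}^*)$, it suffices to prove
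\begin{equation}\label{offdiag}
\nrm{K_RK_{R'}^*}\les r^{-1/8}\qquad\text{for }r=R/R'\ge1 .
\end{equation}

Divide the time axis into intervals $J$ of length $\ell=R'^2r^{3/2}$, and consider the blocks $1_JK_RK_{R'}^*1_{J'}$. If $J,J'$ are neither equal nor adjacent, then $T\ge\ell\ge R'^2$, and hence $T^\delta\le R'(T/R'^2)^\delta$. By \eqref{disp} and Young's inequality, the sum of these blocks has norm
\[
\les\frac1{RR'}\int_\ell^\infty\Big(\frac{RR'}T\Big)^{3/2}\Big(\frac T{R'^2}\Big)^{3\delta}dT\simeq r^{-\frac14+\frac92\delta}\le r^{-1/8}.
\]
For the other blocks we use the trivial bound $\nrm{1_JK_R}\les\ell^{1/2}/R=r^{-1/4}$. Their sum has norm $\les r^{-1/4}\sup_{J'}\nrm{1_{J'}K_{R'}}$. If $r=1$, the trivial bound applies to the last factor as well, and we conclude that $\nrm{K_R}\les1$ for every $R$. Using this for the last factor when $r>1$, we obtain \eqref{offdiag}.
\end{proof}

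For $|t|\ge1$, stationary phase bounds the kernels of $\chi_1^2e^{it|D|}$ and $\chi_1^2e^{it\sD}$ by
\begin{equation}\label{kernel}
C|t|^{-\frac{d-1}2}\big(1+\big||x|-|t|\big|\big)^{-2}.
\end{equation}
A sphere meets a ball of radius $R$ in area $O(R^{d-1})$. So the integral of \eqref{kernel} over any such ball is $\les|t|^{-(d-1)/2}R^{d-1}$. By Schur's test and $L^2$ boundedness,
\begin{equation}\label{freedisp}
\nrm{1_\BB\chi_1^2e^{it\sD}1_{\BB'}}\les\min\Big\{1,\frac{RR'}{|t|}\Big\}^{\frac{d-1}2}\le\Big(\frac{RR'}{|t|}\Big)^{3/2},
\end{equation}
and likewise for $|D|$. Thus Lemma~\ref{mass} applies to the free flow. A free wave satisfies $Q_{\le m}u=u$ for every $m$. After rescaling we conclude that
\begin{equation}\label{free}
\nrm u_{S_\la}\les\nrm{u(0)}_{L^2}\quad\text{for free waves of frequency }\la .
\end{equation}

\section{Proof of the bilinear estimates}\label{sec:bil}
Let $\la_1\le\la_2$ be the input frequencies and $\nu$ the output frequency. Put $\mu=\min\{\nu,\la_1\}$. The output vanishes except in two cases:
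\[
\text{(low-high)}\quad\mu=\la_1\le\nu\simeq\la_2,\qquad\qquad\text{(high-high)}\quad\mu=\nu<\la_1\simeq\la_2 .
\]

\subsection{Fixed time estimates}
Let $m\le\mu$, $\theta=\theta(\mu,m)$ and $R=R(\mu,m)$, and put
\begin{equation}\label{cdef}
\fc=\theta\,\fb(\mu,m)=m\,\mu^{\sigma+1/2}\theta^{1/2}.
\end{equation}
Let $P$ be $P_\nu$ or $\tilde P_\nu$. For $f,g$ of frequencies $\la_1,\la_2$ define
\[
\cN_\theta(f,g)=\sum PP^{\omega_0}_\theta\cN(P^{\omega_1}_\theta f,P^{\omega_2}_\theta g).
\]
The sum is over triples in $\Omega_\theta$ with mutual distances at most $C_0\theta$, where $C_0$ is a large constant. In particular $\cN_1=P\cN$.

\begin{lemma}\label{fixed}
For waves $u,v$ of frequencies $\la_1,\la_2$ and any $Q,Q',Q''\in\{Q_{\le m},Q_{<m}\}$,
\begin{equation}\label{geom}
QP\cN(Q'u,Q''v)=Q\cN_\theta(Q'u,Q''v).
\end{equation}
In the low-high case, for every $m'\le\nu\theta^2$,
\begin{align}
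\nrm{\cN_\theta(f,g)}_{L^2}&\les\fc\nrm f_{Z_{\mu,m}}\nrm g_{L^2},\label{A}\\
\nrm{\cN_\theta(f,g)}_{Z_{\nu,m'}}&\les\fc\nrm f_{Z_{\mu,m}}\nrm g_{M_{R(\nu,m')}}.\label{B}
\end{align}
In the high-high case,
\begin{align}
\nrm{\cN_\theta(f,g)}_{L^2}&\les\fc\min\{\nrm f_{M_R}\nrm g_{L^2},\ \nrm f_{L^2}\nrm g_{M_R}\},\label{C}\\
\nrm{\cN_\theta(f,g)}_{Z_{\mu,m}}&\les\fc\nrm f_{M_R}\nrm g_{M_R}.\label{D}
\end{align}
\end{lemma}
\begin{proof}
Consider interacting frequencies $\xi_0=\xi_1+\xi_2$ on the left of \eqref{geom}. Write $\xi_i=r_i\vartheta_i$, where $r_i=s_i|\xi_i|$ and $\vartheta_i$ is the direction. The modulation cutoffs force $|r_0-r_1-r_2|\le6m$. Since $m\les|r_0|$,
\[
|r_1r_2|\,|\vartheta_1-\vartheta_2|^2=|(r_1+r_2)^2-r_0^2|\les m|r_0|\le m(|r_1|+|r_2|).
\]
So $|\vartheta_1-\vartheta_2|\les\theta$. After replacing $(\xi_0,r_0)$ by $(-\xi_0,-r_0)$, the three indices play symmetric roles. Hence all three directions are $O(\theta)$ apart, which proves \eqref{geom}.

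In each term of $\cN_\theta$, write $\pi_i=\pi_i(\omega_0)+(\pi_i-\pi_i(\omega_0))$ for $i=0,1,2$. The term with three constant matrices vanishes by \eqref{null}. Every other term contains a difference, which is $O(\theta)$ on the cap in question. Thus $\cN_\theta(f,g)$ is a sum of $O(1)$ expressions
\[
\theta\sum_{\omega\in\Omega_\theta}\Gamma_0^\omega\,q(\Gamma_1^\omega f,\Gamma^\omega_2g),
\]
where $\Gamma_0^\omega,\Gamma_1^\omega,\Gamma_2^\omega$ are cutoffs at $(\theta,\omega)$ with frequencies $\nu,\la_1,\la_2$.

The summands are almost orthogonal in $L^2$, and $\sum_\omega\nrm{\Gamma_i^\omega h}_{L^2}^2\les\nrm h_{L^2}^2$. So \eqref{A} follows by applying \eqref{bern2} to $\Gamma_1^\omega f$, and \eqref{C} by applying \eqref{bern1} to $\Gamma_0^\omega$.

The caps in the norms on the left of \eqref{B} and \eqref{D} have radius $\les\theta$. Each of them therefore sees only $O(1)$ summands. For one summand, \eqref{D} follows from \eqref{bern1}. For \eqref{B}, we use \eqref{bern2} to bound the $Z_{\nu,m'}$ norm by the $M_{R(\nu,m')}$ norm, and then to bound $\nrm{\Gamma_1^\omega f}_{L^\infty}$.
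\end{proof}

\subsection{Proof of Proposition~\ref{bil}}
Normalize $\nrm u_{S_{\la_1}}=\nrm v_{X_{\la_2}}=1$.

\step{Step 0: Decomposition by the largest modulation}
For $m\le\mu$ and $\theta=\theta(\mu,m)$ put
\[
I^0_m=\cN_\theta(Q^\mu_{\le m}u,Q^\mu_{\le m}v),\quad
I^1_m=\cN_\theta(Q^\mu_mu,Q^\mu_{\le m}v),\quad
I^2_m=\cN_\theta(Q_{<m}u,Q^\mu_mv).
\]
Telescoping $Q^\mu_{\le m}P\cN(Q^\mu_{\le m}u,Q^\mu_{\le m}v)$ in $m$ and using \eqref{geom}, we get
\begin{equation}\label{tele}
P\cN(u,v)=\sum_{m\le\mu}\big(Q^\mu_mI^0_m+Q_{<m}I^1_m+Q_{<m}I^2_m\big).
\end{equation}
The remainder $Q_{\le m}I^0_m$ tends to zero in $L^2L^2$ as $m\to0$, by the bounds below. We place $I^1_m$ and $I^2_m$ in $L^1L^2$. Note that $Q^\mu_mu$ and $Q^\mu_mv$ are $O(m^{-1/2})$ in $L^2L^2$.

\step{Step 1: Low-high interaction}
By \eqref{bern2} and \eqref{M2}, $Q^\mu_{\le m}u$ and $Q_{<m}u$ are $O(m^{-1/2})$ in $L^2Z_{\mu,m}$. By the definition of $S_\mu$, $Q_m^\mu u$ is $O(m^{-1}\theta^{-1/4})$ in $L^1Z_{\mu,m}$. So \eqref{A} gives
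\[
\nrm{I^1_m}_{L^1L^2}\les\fc\,m^{-1}\theta^{-1/4},\qquad\nrm{I^2_m}_{L^1L^2}\les\fc\,m^{-1}.
\]
Let $m'=m$ if $m<\mu$, and let $\mu\le m'\le\nu$ if $m=\mu$. In both cases $m'\le\nu\theta^2$. From \eqref{A}, \eqref{B} and \eqref{M2},
\[
m'^{-1/2}\nrm{I^0_m}_{L^2L^2}+\nrm{I^0_m}_{L^1Z_{\nu,m'}}\les\fc\,(mm')^{-1/2}.
\]
Now $Q^\mu_m=Q^\nu_m$ for $m<\mu$, while $Q^\mu_\mu=\sum_{\mu\le m'\le\nu}Q^\nu_{m'}$. Hence $\nrm{Q^\mu_mI^0_m}_{N_\nu}\les\fc\,m^{-1}$ for all $m\le\mu$. By \eqref{cdef}, the $m$-th term of \eqref{tele} is $O(\mu^{\sigma+1/2}\theta^{1/4})$ in $N_\nu$. This is summable in $m$, and only $O(1)$ values of $\nu$ occur.

\step{Step 2: High-high interaction}
Here $\nu=\mu$ and $R=1/(\mu\theta)$. By \eqref{C}, \eqref{D} and \eqref{M1}, each of
\[
m^{-1/2}\nrm{I^0_m}_{L^2L^2},\qquad\nrm{I^0_m}_{L^1Z_{\mu,m}},\qquad\nrm{I^1_m}_{L^1L^2},\qquad\nrm{I^2_m}_{L^1L^2}
\]
is bounded by a constant times
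\[
\fc\,m^{-1}\big(1+(\la_1/\mu)^{1/2}e_R(u)\big)\big(1+(\la_1/\mu)^{1/2}e_R(v)\big).
\]
Since $\sigma\ge\frac12$, this is at most
\[
\la_1^{\sigma+1/2}\,\theta^{1/2}\big((\mu/\la_1)^{1/2}+e_{1/(\mu\theta)}(u)\big)\big((\mu/\la_1)^{1/2}+e_{1/(\mu\theta)}(v)\big).
\]
For fixed $\theta$, the last two factors are square summable over $\mu<\la_1$, by the definition of the $X$ norms. Summing first in $\mu$ and then in $\theta\in\{2^{-k/2}:k\ge0\}$, we obtain \eqref{bil1}. \qed

\subsection{Proof of Proposition~\ref{ell}}
Normalize both $X$ norms to $1$. In the low-high case, \eqref{str} gives
\[
\nrm{uv}_{L^1L^\infty}\les(\la_1\la_2)^{\sigma+1},\qquad\nrm{uv}_{L^2L^2}\les\la_1^{\sigma+1},
\]
which suffices. In the high-high case we use \eqref{bern1} with $\la=m=\nu$ and find
\[
\nu^{-2}\nrm{P_\nu(uv)}_{Y_\nu}\les\nu^{d-4}\la_1\,e_{1/\nu}(u)\,e_{1/\nu}(v)+\nu^{d-7/2}\la_1^{1/2}.
\]
By the Cauchy--Schwarz inequality, the sum over $\nu<\la_1$ is $\les\la_1^{d-3}=\la_1^{2\sigma}$. \qed

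\section{Solvability of the paradifferential Dirac equation}\label{sec:lin}
\subsection{Renormalization in a Hilbert space}
Let $\mathfrak H$ be a Hilbert space. For a function $g$ of $t$, with values in $\mathfrak H$ or in the operators on $\mathfrak H$, put
\[
[g]_m=m^{1/2}\nrm g_{L^2}+m^{-1/2}\nrm{\dot g}_{L^2}.
\]
Then $\nrm g_{L^\infty}\le[g]_m$. For $\mathfrak H$-valued $F$ put
\[
\nrm F_{\mathcal F}=\inf\Big\{\nrm{F^0}_{L^1}+\sum_{m\le32}[g_m]_m:\ F=F^0+\sum_{m\le32}\dot g_m\Big\}.
\]
By Plancherel's theorem, for $m\le32$,
\begin{equation}\label{Fatom}
\nrm F_{\mathcal F}\les m^{-1/2}\nrm F_{L^2}\quad\text{if $F$ has time frequencies }|\tau|\ge m/4 .
\end{equation}

Let $\Psi_m$ be $C^1$ functions with values in the bounded self-adjoint operators. Assume that only finitely many are nonzero and that $\sum[\Psi_m]_m^2\les1$. Define unitary operators by
\[
W_m=e^{-i\Psi_m}W_{m/2},\qquad W_m=1\text{ for small }m,\qquad W=W_m\text{ for large }m .
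\]
For self-adjoint $\Psi$ depending on a parameter, we have
\begin{equation}\label{duh}
\partial e^{-i\Psi}=-i\int_0^1e^{-ir\Psi}(\partial\Psi)e^{-i(1-r)\Psi}\,dr .
\end{equation}
Hence $\nrm{\dot W_m}\le\sum_{m'\le m}\nrm{\dot\Psi_{m'}}$ at each time. Also $\nrm{W-W_m}\le\sum_{m'>m}\nrm{\Psi_{m'}}$. It follows that
\begin{equation}\label{W}
\nrm{\dot W_m}_{L^2}\les m^{1/2},\qquad\nrm{W-W_m}_{L^2}\les m^{-1/2}.
\end{equation}

\begin{lemma}\label{ode}
Let $i\dot v=(\sum_m\dot\Psi_m)v+F$, with $\nrm{v(t_0)}+\nrm F_{\mathcal F}\les1$.
\begin{enumerate}
\item We have $\nrm v_{L^\infty}\les1$, and $\nrm{v-\rho_{\le m}*v}_{L^2}\les m^{-1/2}$ for all $m$.
\item Let $p_t$ be seminorms on $\mathfrak H$, with $p_t(f)$ continuous in $(t,f)$. If $\int p_t(W(t)f)^2dt\les\nrm f^2$ for all $f$, then $\int p_t(v(t))^2dt\les1$.
\end{enumerate}
The constants do not depend on the number of nonzero $\Psi_m$.
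\end{lemma}
Part (2) is a transference principle, of the kind familiar from the space $U^2$ of \cite{KoT}.
\begin{proof}
\step{Step 1: The conjugation error}
Put $E_m=i\dot W_m-\sum_{m'\le m}\dot\Psi_{m'}W_m$ and $O_m=e^{-i\Psi_m}$. Then
\[
E_m=O_mE_{m/2}+\Big(i\dot O_m-\dot\Psi_mO_m+\sum_{m'<m}[O_m,\dot\Psi_{m'}]\Big)W_{m/2}.
\]
By \eqref{duh} and $\nrm{e^{-ir\Psi_m}-1}\le|r|\nrm{\Psi_m}$, the expression in parentheses has norm at most $2\nrm{\Psi_m}\sum_{m'\le m}\nrm{\dot\Psi_{m'}}$. Since $O_m$ is unitary, $E=i\dot W-\sum\dot\Psi_mW$ satisfies
\[
\nrm E_{L^1}\le2\sum_{m'\le m}(m'/m)^{1/2}[\Psi_m]_m[\Psi_{m'}]_{m'}\les1 .
\]

\step{Step 2: The conjugated solution}
The function $z=W^*v$ solves $i\dot z=W^*F-W^*Ez$. Take a decomposition $F=F^0+\sum\dot g_m$ of size $O(1)$, and put $y_m=-iW_m^*g_m$. By \eqref{W}, $[y_m]_m\les[g_m]_m$. The difference $z^0=z-\sum y_m$ solves
\[
i\dot z^0=W^*F^0+\sum_m\big((W-W_m)^*\dot g_m-\dot W_m^*g_m-W^*Ey_m\big)-W^*Ez^0 .
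\]
By \eqref{W} and Step~1, the terms on the right other than the last have total $L^1$ norm $O(1)$. Gronwall's inequality now yields
\begin{equation}\label{struct}
v=W\Big(z^0+\sum y_m\Big),\qquad\nrm{z^0}_{L^\infty}+\nrm{\dot z^0}_{L^1}+\sum[y_m]_m\les1 .
\end{equation}

\step{Step 3: Proof of (1)}
The $L^\infty$ bound follows from \eqref{struct}. Write $\Delta_hg=g(\cdot+h)-g$. Then
\[
\nrm{\Delta_hz^0}_{L^2}\le|h|^{1/2}\nrm{\dot z^0}_{L^1},\quad
\nrm{\Delta_hy_m}_{L^2}\le\min\{2\nrm{y_m}_{L^2},|h|\nrm{\dot y_m}_{L^2}\}\les|h|^{1/2}[y_m]_m .
\]
Also $\nrm{\Delta_hW}_{L^2}\les|h|^{1/2}$, by \eqref{W} with $m\simeq1/|h|$. Hence $\nrm{\Delta_hv}_{L^2}\les|h|^{1/2}$. Integrating against $|\rho_{\le m}(h)|$ proves (1).

\step{Step 4: Proof of (2)}
On any interval $J$, the fundamental theorem of calculus and Minkowski's inequality give
\[
\nrm{p_t(W(t)y(t))}_{L^2(J)}\les\nrm y_{L^\infty(J)}+\nrm{\dot y}_{L^1(J)}.
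\]
For $y=z^0$ take $J=\R$. For $y=y_m$ take intervals of length $1/m$. The right side is then $\les m^{1/2}\nrm{y_m}_{L^2(J)}+m^{-1/2}\nrm{\dot y_m}_{L^2(J)}$, whose square sum over $J$ is $\les[y_m]_m$. Now use \eqref{struct}.
\end{proof}

\subsection{Proof of Theorem~\ref{lin}}
By scaling we may take $\la=1$. Normalize $\nrm{u(t_0)}_{L^2}+\nrm F_{N_1}=1$. We treat the Dirac equation. For the half-wave equation, the same proof applies with $B=0$ and with $s|D|$ in place of $\sD$.

Let $\mathfrak H$ be the space of $L^2$ spinors of frequency $1$. For $\mu\le1/64$ put
\[
V^\mu=\tilde P_1(\alpha\cdot B_\mu)\tilde P_1,\qquad H^\mu(t)=e^{it\sD}V^\mu(t)e^{-it\sD},\qquad\beta_\mu=\mu^{\sigma+1/2}\nrm{b_\mu(0)}_{L^2}.
\]
Then $\nrm\beta_{\ell^2}\les1$. With $H=\sum H^\mu$, the function $v=e^{it\sD}u$ solves
\[
i\dot v=Hv+e^{it\sD}F,
\]
and $\nrm{e^{it\sD}F}_{\mathcal F}\les1$ by \eqref{Fatom}.

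The time frequencies of $\Pi_sH^\mu\Pi_{s'}$ have the form $s|\xi+\eta|-s'|\xi|\pm|\eta|$, with $|\xi|,|\xi+\eta|\in[\frac18,8]$ and $|\eta|\le\frac1{32}$. They therefore satisfy
\begin{equation}\label{spec}
|\tau|\le17,\qquad\text{and}\qquad|\tau|>\tfrac18\ \text{ if }s\ne s'.
\end{equation}

\step{Step 1: Size of $H$ at each time frequency}
We claim that
\begin{equation}\label{Hm}
\nrm{\rho_{\le m}*H^\mu}_{L^2}\les m^{1/2}\beta_\mu\min\{m/\mu,\mu/m\}^{1/4}.
\end{equation}
For $m\ge\mu$ this follows from
\begin{equation}\label{Bstr}
\nrm{B_\mu}_{L^2L^\infty}\les\mu^{1/2}\beta_\mu,
\end{equation}
which is a consequence of \eqref{free} and \eqref{str}. For $m<\mu$, write
\[
(\rho_{\le m}*H^\mu)(t)f=e^{it\sD}Q_{\le m}\big(V^\mu e^{-it\sD}f\big).
\]
The function in parentheses is a sum of null forms $\tilde P_1\cN$ of two free waves, the first being $b_\mu$ or $\bar b_\mu$. By \eqref{geom} we may replace $\tilde P_1\cN$ by $\cN_\theta$, where $\theta=\theta(\mu,m)$. Then \eqref{A} gives
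\[
\nrm{(\rho_{\le m}*H^\mu)(t)}\les\fc\int|\rho_{\le m}(h)|\,\nrm{b_\mu(t-h)}_{Z_{\mu,m}}\,dh .
\]
By \eqref{bern2}, \eqref{M2} and \eqref{free}, the $L^2$ norm of the right side is $\les\fc\,m^{-1/2}\nrm{b_\mu(0)}_{L^2}=m^{1/2}\theta^{1/2}\beta_\mu$. This proves \eqref{Hm}.

Let $k_m$ be the Schwartz primitive of $\rho_{\le m}-\rho_{\le m/2}$. It is real, has time frequencies $m/2\le|\tau|\le2m$, and satisfies $k_m(h)=k_1(mh)$. Define the self-adjoint operators
\[
\Psi_m^\mu=k_m*H^\mu,\qquad\Psi_m=\sum_\mu\Psi_m^\mu .
\]
Since $k_m=k_m*\rho_{\le2m}$, \eqref{Hm} gives
\begin{equation}\label{Psi}
[\Psi^\mu_m]_m\les\beta_\mu\min\{m/\mu,\mu/m\}^{1/4},\qquad\text{and hence}\qquad\sum_m[\Psi_m]_m^2\les1 .
\end{equation}

By \eqref{spec}, $\sum_{m_0<m\le32}\dot\Psi_m=H-\rho_{\le m_0}*H$. By \eqref{Hm}, this tends to $H$ in $L^2$ as $m_0\to0$. In Steps 2--4 we replace $H$ by this finite sum, setting $\Psi^\mu_m=0$ for $m\le m_0$, and we prove $\nrm u_{X_1}\les1$ uniformly in $m_0$. The corresponding solutions converge locally uniformly in $t$. So the bound passes to the limit by Fatou's lemma.

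\step{Step 2: Energy and modulation bounds; removal of small angles}
Lemma~\ref{ode}(1) gives
\begin{equation}\label{mod}
\nrm v_{L^\infty}\les1,\qquad\nrm{v-\rho_{\le m}*v}_{L^2}\les m^{-1/2}.
\end{equation}
This bounds the first two terms of $\nrm u_{X_1}$.

For the third term we apply the lemma again, to a smaller family. Put $\mu_m=m^{1-\delta/8}$ and
\[
\Psi_m^\flat=\sum_{\mu\le\mu_m}\Psi^\mu_m\ \text{ for }m\le\tfrac1{16},\qquad\Psi^\flat_m=0\ \text{ for }m>\tfrac1{16},\qquad\Psi_m^\sharp=\Psi_m-\Psi_m^\flat .
\]
By \eqref{Psi}, $\sum[\Psi^\flat_m]_m^2\les1$ and $[\Psi^\sharp_m]_m\les m^{\delta/32}$. Split
\[
\dot\Psi^\sharp_mv=\dot\Psi^\sharp_m(v-\rho_{\le m/8}*v)+\dot\Psi^\sharp_m(\rho_{\le m/8}*v).
\]
By \eqref{mod}, the first term is $O(m^{\delta/32})$ in $L^1$. The second has time frequencies $|\tau|\ge m/4$ and is $O(m^{1/2+\delta/32})$ in $L^2$. Summing over $m\le32$ and using \eqref{Fatom}, we get
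\[
i\dot v=\Big(\sum_m\dot\Psi^\flat_m\Big)v+F^\flat,\qquad\nrm{F^\flat}_{\mathcal F}\les1 .
\]

From now on, $W_m$ and $W$ are built from the $\Psi_m^\flat$. We regard them as operators on all of $L^2$. They commute with $\chi_1$, because $\chi_1\Psi^\flat_m=\Psi^\flat_m=\Psi^\flat_m\chi_1$. We will show that
\[
U(t)=e^{-it\sD}W(t)\chi_1
\]
satisfies \eqref{disp}. Lemma~\ref{mass} then verifies the hypothesis of Lemma~\ref{ode}(2) for $p_t(f)^2=\sum_{R\ge1}R^{-2}\nrm{e^{-it\sD}f}^2_{M_R}$, and we obtain $\nrm u_{X_1}\les1$.

\step{Step 3: The factors are almost local}
For an operator $K$ and $\zeta\in\R^d$, write $K_\zeta=e^{-ix\cdot\zeta}Ke^{ix\cdot\zeta}$. Let $\Theta_m(t)=e^{-it\sD}\Psi^\flat_m(t)e^{it\sD}$. We claim that
\begin{equation}\label{loc}
\nrm{\nabla_\zeta^n\Theta_m(t)_\zeta}\les m^{-n\delta/4},\qquad n=1,2 .
\end{equation}
We may assume $m\le1/16$. Then the blocks $\Pi_s\Psi^\flat_m\Pi_{-s}$ vanish by \eqref{spec}. Let $B^\flat$ be the sum of the $B_\mu$ that occur in $\Psi^\flat_m$. Expanding $B^\flat$ in plane waves, we get
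\[
\Theta_m(t)=\sum_s\iint k_m(h)\,e^{ix\cdot\eta}\,\mathfrak m_{s,h,\eta}(D)\,\frac{d\eta}{(2\pi)^d}\,dh,
\]
where
\[
\mathfrak m_{s,h,\eta}(\xi)=e^{-ish(|\xi+\eta|-|\xi|)}\,(\tilde P_1\Pi_s)(\xi+\eta)\ \alpha\cdot\widehat{B^\flat}(t-h,\eta)\ (\tilde P_1\Pi_s)(\xi).
\]
Passing to $\Theta_m(t)_\zeta$ replaces $\xi$ by $\xi+\zeta$. On the support of the symbol, all $\xi$-derivatives of $|\xi+\eta|-|\xi|$ are $O(|\eta|)$, and $|\eta|\les\mu_m$. The Cauchy--Schwarz inequality gives $\int|\widehat{B^\flat}|\,d\eta\les\sum_{\mu\le\mu_m}\mu\beta_\mu\les\mu_m$. So the left side of \eqref{loc} is
\[
\les\mu_m\int|k_1(mh)|(1+\mu_m|h|)^n\,dh\les(\mu_m/m)^{n+1}\le m^{-n\delta/4}.
\]

\step{Step 4: Dispersion}
Let $T=|t-t'|\ge1$, and choose a dyadic number $m_*\simeq T^{-4}$. Let $\cG(t)$ be the ordered product of the $e^{-i\Theta_m(t)}$ over $m>m_*$. Then
\[
U(t)=\cG(t)e^{-it\sD}W_{m_*}(t)\chi_1 .
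\]
By \eqref{W}, $\nrm{W_{m_*}(t)-W_{m_*}(t')}\les(m_*T)^{1/2}\les T^{-3/2}$. Therefore
\begin{equation}\label{UU}
U(t)U(t')^*=\cG(t)\,\chi_1^2e^{-i(t-t')\sD}\,\cG(t')^*+O(T^{-3/2})
\end{equation}
in operator norm. The error is acceptable in \eqref{disp}.

All factors of $\cG_\zeta$ are unitary. So the Leibniz rule, \eqref{duh} and \eqref{loc} give
\begin{align*}
\nrm{\nabla_\zeta\cG_\zeta}&\les\sum_{m>m_*}m^{-\delta/4}\les T^\delta,\\
\nrm{\nabla_\zeta^2\cG_\zeta}&\les\sum_{m>m_*}m^{-\delta/2}+\Big(\sum_{m>m_*}m^{-\delta/4}\Big)^2\les T^{2\delta}.
\end{align*}
Let $f$ be supported in $\BB=\BB(y,R)$, and put $\tilde R=R+T^\delta$. Differentiating the identity
\[
e^{-i(x-y)\cdot\zeta}\cG^*f=\cG_\zeta^*\,e^{-i(x-y)\cdot\zeta}f
\]
twice at $\zeta=0$ gives $\nrm{|x-y|^2\cG^*f}_{L^2}\les\tilde R^2\nrm f_{L^2}$. Decomposing into dyadic annuli about $y$, we can thus write
\[
\cG(t)^*1_\BB=\sum_{j\ge0}1_{\BB(y,2^j\tilde R)}K_j,\qquad\nrm{K_j}\les2^{-2j}.
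\]
The same holds for $\cG(t')^*1_{\BB'}$, with $\tilde R'=R'+T^\delta$. By \eqref{freedisp}, the main term of \eqref{UU} contributes
\[
\les\sum_{j,j'\ge0}2^{-2j-2j'}\Big(\frac{2^{j+j'}\tilde R\tilde R'}T\Big)^{3/2}\les\Big(\frac{\tilde R\tilde R'}T\Big)^{3/2}
\]
to the left side of \eqref{disp}. This proves \eqref{disp}, and hence $\nrm u_{X_1}\les1$.

\step{Step 5: The $L^1Z$ bound}
We return to the untruncated equation. Put $G=(i\partial_t-\sD)u=F+\sum_\mu V^\mu u$ and fix $m\le1$. The function $j_m(h)=1_{h>0}-\int_{-\infty}^h\rho_{\le m/4}$ is $O_n((1+m|h|)^{-n})$ for every $n$, and $j_m*\dot v=v-\rho_{\le m/4}*v$. Since $Q^1_mQ_{\le m/4}=0$,
\[
Q^1_mu(t)=-i\int j_m(h)\,e^{-ih\sD}(Q_m^1G)(t-h)\,dh .
\]
So \eqref{bern3} gives $m\nrm{Q^1_mu}_{L^1Z_{1,m}}\les\nrm{Q^1_mG}_{L^1Z_{1,m}}$.

By \eqref{NZ}, $F$ contributes $O(1)$ to the right side. Each $V^\mu u$ also contributes $O(1)$, by \eqref{NZ}, Proposition~\ref{bil}, \eqref{free} and $\nrm u_{X_1}\les1$. We use this for $\mu>m$. For $\mu\le m$, \eqref{bern2}, \eqref{Bstr} and \eqref{M2} give the better bound
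\[
\nrm{V^\mu u}_{L^1Z_{1,m}}\les\nrm{B_\mu}_{L^2L^\infty}\nrm u_{L^2M_{R(1,m)}}\les(\mu/m)^{1/2}.
\]
Altogether,
\[
m\nrm{Q^1_mu}_{L^1Z_{1,m}}\les\log(2/m)\les\theta(1,m)^{-1/4}.
\]
Thus $\nrm u_{S_1}\les1$. This proves Theorem~\ref{lin} and completes the proof of Theorem~\ref{main}. \qed

\end{document}
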